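# Complexity Thresholds for the Margin of Victory of $k$-Kings

Claude

*Autonomous unpublished manuscript*

## Abstract

An alternative in a tournament with $n$ alternatives is a $k$-king if it reaches every other alternative in at most $k$ steps. Its margin of victory (MoV) is the cheapest way to change this status by reversing edges. Brill, Schmidt-Kraepelin, and Suksompong showed that computing the MoV of a $k$-king is easy for $k\le3$ and $k=n-1$, and NP-hard for constant $k\ge4$ and for $k$ as large as $n^{1-\epsilon}$. We study the whole range of $k$. In the weighted setting, we compute the MoV of winners and non-winners in time $2^{O(n-k)}n^{O(1)}$, which is optimal under the Exponential Time Hypothesis (ETH). In the unweighted setting, we show that the problem is fixed-parameter tractable in $n/k$. Hence, under ETH, the bound $n^{1-\epsilon}$ for NP-hardness cannot be improved. The unweighted problem is polynomial for $k=\Omega(n/\log^{1/25}n)$ and, under ETH, not polynomial for $k=o(n/\log^{1/2}n)$.

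## 1 Introduction

Tournament solutions choose winners on the basis of pairwise comparisons, and they often choose many. To tell these winners apart, Brill, Schmidt-Kraepelin, and Suksompong (2020) introduced the *margin of victory (MoV)*. It is the least total weight of comparisons that must be reversed to turn a winner into a non-winner. For a non-winner, it is the negative of the corresponding quantity.

The $k$-kings interpolate between the uncovered set ($k=2$) and the top cycle ($k=n-1$). Brill et al. showed that the MoV of a winner can be computed in polynomial time for $k\in\{2,3,n-1\}$. They proved NP-hardness for every constant $k\ge4$, even without weights, and extended it to instances with $k\ge n^{1-\epsilon}$. For non-winners in the weighted setting, they proved NP-hardness for every constant $k\geq 2$ and for instances with $k\ge(1-\epsilon)n$.

Tractability therefore returns somewhere before $k=n-1$. To our knowledge, no polynomial-time algorithm for winners was known for any $4\le k\le n-2$. In this paper, we locate the transition. With weights it is governed by the difference $n-k$, and without weights by the ratio $n/k$.

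### 1.1 Our Results

Table 1 gives an overview. In the weighted setting, our algorithms and lower bounds match. In the unweighted setting, we determine the range of NP-hardness, and we determine the range of polynomial-time solvability up to the exponent of $\log n$. That exponent remains open.

| | Winners, weighted ($k\ge4$) | Non-winners, weighted ($k\ge2$) | Winners, unweighted ($k\ge4$) |
|---|---|---|---|
| Parameter $p$ | $n-k$ | $n-k$ | $n/k$ |
| Running time, up to $n^{O(1)}$ | $4^p$ (2) | $2^{O(p)}$ (7) | $2^{O(p^{25})}$ (5) |
| Polynomial if | $p=O(\log n)$ | $p=O(\log n)$ | $p=O(\log^{1/25}n)$ |
| Not polynomial if* | $p=\omega(\log n)$ | $p=\omega(\log n)$ | $p=\omega(\log^{1/2}n)$ |
| Not NP-hard if* | $p=n^{o(1)}$ | $p=n^{o(1)}$ | $p=n^{o(1)}$ |
| NP-hard if | $p\ge n^\epsilon$ | $p\ge n^\epsilon$ | $p\ge n^\epsilon$ |

*Table 1: Complexity of the MoV for $k$-kings. Numbers in parentheses refer to theorems, and the last four rows are Theorem 8. Starred rows assume ETH. Unweighted non-winners are omitted, since their MoV is $-1$ for all $k\ge3$ (Brill et al. 2020).*

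The main technical step is that, in tournaments, length-bounded cuts can be found in fixed-parameter time with the size of the cut as the only parameter (Theorem 4).

### 1.2 Related Work

Brill et al. (2021; 2022) went on to study structural and experimental aspects of the MoV, and Döring and Peters (2023) extended the notion to weighted tournament solutions. Manurangsi and Suksompong (2021) considered $k$-kings in random tournaments.

The MoV of a $k$-king is the value of a length-bounded cut. Baier et al. (2010) proved this cut problem NP-hard. Brill et al. adapted their vertex cover gadget to tournaments, and our lower bound for winners uses the same gadget with more economical padding. In general graphs, the problem is W[1]-hard when parameterized by the size of the cut (Golovach and Thilikos 2011). Bazgan et al. (2019) studied further parameters, including the required increase in distance.

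Our unweighted algorithm uses the flow-augmentation theorem of Kim et al. (2022). The subroutine in which we apply it (Lemma 10) is close to their algorithm for bundled cuts with pairwise linked edges. Guessing a type for each flow path also appears in the work of Kratsch et al. (2020). That one of $t+1$ edge-disjoint paths survives any $t$ deletions is a standard observation. Croella et al. (2026) apply it, as we do, to paths of minimum total length.

## 2 Preliminaries

Let $T=(V,E)$ be a tournament with $n$ alternatives and positive rational edge weights $w$. In the *unweighted* setting, all weights are $1$. We write $u\succ v$ if $(u,v)\in E$. The sets of alternatives dominated by $u$ and dominating $u$ are $D(u)$ and $\overline D(u)$. Reversing the edges of $R\subseteq E$ gives $T^R$, and deleting them gives $T-R$. Running times suppress factors polynomial in the encoding length of the weights.

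Fix $2\le k\le n-1$ and $x\in V$. The alternative $x$ is a *$k$-king* if $\operatorname{dist}_T(x,v)\le k$ for all $v$. In that case, its MoV is the minimum of $w(R)$ over all $R$ such that $x$ is not a $k$-king in $T^R$. Otherwise, its MoV is the negative of the minimum of $w(R)$ over all $R$ such that $x$ is a $k$-king in $T^R$.

A set $C\subseteq E$ is a *$k$-bounded $x$-$y$-cut* if $\operatorname{dist}_{T-C}(x,y)>k$. Let $\mu(y)$ be the minimum weight of such a set, and let $\lambda(y)$ be the minimum weight of an ordinary $x$-$y$-cut. Clearly, $\mu(y)\le\lambda(y)$.

A *labeling* is a function $\ell:V\to\{0,\dots,k+1\}$ with $\ell(x)=0$. An edge $(u,v)$ is a *jump* if $\ell(v)\ge\ell(u)+2$, and its *excess* is then $\ell(v)-\ell(u)-1$. We write $J(\ell)$ for the set of jumps. For $C\subseteq E$, define
$$\ell_C(v)=\min\{\operatorname{dist}_{T-C}(x,v),\,k+1\}.$$
We will repeatedly use two immediate facts, which hold in any digraph:
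$$J(\ell_C)\subseteq C,\qquad \operatorname{dist}_{T-J(\ell)}(x,v)\ge\ell(v).$$
The following is essentially Lemma 4 of Brill et al. (2020).

**Lemma 1.** *For $y\neq x$, we have $\mu(y)=\min\{w(J(\ell)):\ell(y)=k+1\}$. The MoV of a $k$-king $x$ is $\min_{y\ne x}\mu(y)$.*

*Proof.* The first claim follows from the two facts above. If $x$ is not a $k$-king in $T^R$, then $R$ is a $k$-bounded cut, because $T-R$ is a subgraph of $T^R$. Conversely, a labeling $\ell$ has no jumps in $T^{J(\ell)}$. So if $\ell(y)=k+1$, then $x$ is not a $k$-king in that tournament. ∎

Our lower bounds rely on the fact that, under ETH, Vertex Cover on graphs with $N$ vertices and $m$ edges cannot be solved in time $2^{o(N+m)}$ (Impagliazzo, Paturi, and Zane 2001).

## 3 Computing the MoV for Winners

Throughout this section, $x$ is a $k$-king. For a labeling $\ell$, let $L_i=\{v:\ell(v)=i\}$ and $S_i=\{v:\ell(v)\le i\}$.

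### 3.1 Weighted Setting

A bounded cut that is cheaper than every ordinary cut must miss some path of a maximum flow. For large $k$, this path nearly determines the labeling.

**Theorem 2.** *The MoV of a $k$-king in the weighted setting can be computed in time $4^{n-k}n^{O(1)}$.*

*Proof.* Fix $y\ne x$. Compute a maximum $x$-$y$-flow with capacities $w$, and decompose it into at most $|E|$ simple paths and cycles. Suppose that $\mu(y)<\lambda(y)$, and let $C$ be a minimum $k$-bounded $x$-$y$-cut. The paths meeting $C$ carry at most $w(C)<\lambda(y)$ units of flow. Hence some path $P=(p_0,\dots,p_m)$ of the decomposition avoids $C$.

Let $\ell=\ell_C$ and $g=m-k-1\ge0$. Along $P$, the label goes from $0$ to $k+1$ and rises by at most one per edge. Thus $j-g\le\ell(p_j)\le j$ for all $j$, and so
$$\{p_0,\dots,p_i\}\subseteq S_i\cap V(P)\subseteq\{p_0,\dots,p_{i+g}\}\qquad(0\le i\le k).\tag{1}$$

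Conversely, every chain $S_0\subseteq\dots\subseteq S_k$ satisfying (1) defines a labeling with $\ell(y)=k+1$. Its jumps have total weight
$$\sum_{i=0}^{k-1}w(S_i\setminus S_{i-1},\,V\setminus S_{i+1}),$$
where $S_{-1}=\emptyset$ and $w(X,Y)$ is the weight of the edges from $X$ to $Y$.

Each term depends on three consecutive sets, so dynamic programming over consecutive pairs finds the best chain. In a triple $S_{i-1}\subseteq S_i\subseteq S_{i+1}$, condition (1) leaves at most $(n-m-1)+(g+2)=n-k$ alternatives undetermined. Each of them has four options.

We run this procedure for every $y$ and every path of length at least $k+1$ in its decomposition. The MoV is the smallest of the values found and the numbers $\lambda(y)$. ∎

### 3.2 Unweighted Setting

Let $s=n/k$. Although the MoV can be linear in $n$, all but $O(s^2)$ edges of an optimal cut are easy to find.

Consider a labeling with $\ell(y)=k+1$ and $|J(\ell)|=\mu(y)$. For $0\le i\le k$, let $b_i$ be the number of jumps that do not lead from $S_i$ to $V\setminus S_i$. At least $\lambda(y)$ edges leave $S_i$, and each of them is a jump or leads from $L_i$ to $L_{i+1}$. Therefore
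$$\lambda(y)-\mu(y)+b_i\le|L_i|\,|L_{i+1}|.\tag{2}$$
By averaging, $|L_i|+|L_{i+1}|\le 2s$ for some $i$. In particular, the MoV of a $k$-king is always within $s^2$ of its MoV for the top cycle.

**Lemma 3.** *Let $t=\lceil18s^2\rceil$, and suppose that $k\ge6t+21$ and $\mu(y)<\lambda(y)$. Then there are alternatives $z,z'$ with the following property. If $F$ is the set of edges from $D(z)$ to $\overline D(z')$, then $T^F$ has a $k$-bounded $x$-$y$-cut of size at most $\min\{t,\mu(y)-|F|\}$.*

*Proof.* Take $\ell$ as above. By (2), all of $L_0,\dots,L_{k+1}$ are nonempty. By averaging, there are indices $i_1\le k/3$ and $i_2\ge2k/3$ in $\{0,\dots,k\}$ that both satisfy $|L_i|+|L_{i+1}|\le6s$. Then (2) gives $b_{i_1},b_{i_2}\le9s^2$. So all but at most $t$ jumps lead from $S_{i_1}$ to $V\setminus S_{i_2}$.

There are at least $k/3-2\ge2t+5$ layers $L_i$ with $i_1+2\le i\le i_2-1$. At most $2t$ of them contain an endpoint of a jump. We can therefore choose $z,z'$ in these layers, neither incident to a jump, with $\ell(z')\ge\ell(z)+4$.

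If $z\succ u$ and $v\succ z'$, then $\ell(u)\le\ell(z)+1$ and $\ell(v)\ge\ell(z')-1$. Hence $F\subseteq J(\ell)$. Moreover, since neither $z$ nor $z'$ is incident to a jump, $S_{i_1}\subseteq D(z)$ and $V\setminus S_{i_2}\subseteq\overline D(z')$. Thus $|J(\ell)\setminus F|\le t$.

The jumps of $\ell$ in $T^F$ are exactly $J(\ell)\setminus F$, and they form the desired cut. ∎

Brute force now gives polynomial time for $k=\Omega(n)$. The next theorem lets us go below this range.

**Theorem 4.** *Given a tournament, alternatives $x\neq y$, and integers $k$ and $t$, we can find a $k$-bounded $x$-$y$-cut of size at most $t$, or report that none exists, in time $2^{O(t^{12}\log t)}n^{O(1)}$.*

*Proof sketch.* The potentials of a minimum-cost flow of value $t+1$ arrange the alternatives into levels. If a cut spares an edge that skips many levels, then the instance splits at one of the skipped levels along a small interface. Between two consecutive splits, all such long edges are cut, and the remaining jumps have small total excess. We solve these pieces by flow-augmentation and combine them by dynamic programming. The full proof is in the appendix. ∎

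**Theorem 5.** *The MoV of a $k$-king in the unweighted setting can be computed in time $2^{O((n/k)^{25})}n^{O(1)}$.*

*Proof.* Let $t=\lceil18s^2\rceil$. If $k<6t+21$, then $n=ks=O(s^3)$, and Theorem 2 suffices.

Otherwise, for all $y,z,z'$, form $F$ as in Lemma 3. Apply Theorem 4 with budgets $0,\dots,t$ to find a smallest $k$-bounded $x$-$y$-cut $C'$ in $T^F$, provided that one of size at most $t$ exists. The set $F\cup(C'\cap E)$ is then a $k$-bounded $x$-$y$-cut in $T$. By Lemma 3, the best of these cuts and the ordinary minimum cuts is optimal. The time bound follows from $t^{12}\log t=O(s^{25})$. ∎

### 3.3 Hardness

The following construction allows both $k$ and $n$ to be prescribed. In the unweighted case, each additional unit of $k$ costs only $O(\sqrt N)$ alternatives.

**Theorem 6.** *Let $H$ be a graph with $N\ge1$ vertices, $m$ edges, and vertex cover number $\tau$. Let $q=\lceil\sqrt{2N+1}\,\rceil$ and $M=q^2$. Given $H$, $k\ge4$, and $n$, we can construct in time $n^{O(1)}$ a tournament with $n$ alternatives and a $k$-king $x$ whose MoV is $N+\tau$,*

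*(a) in the weighted setting, if $n\ge k+2N+m+2$;*

*(b) in the unweighted setting, if $n\ge kq+(m+6)M+2N+2$.*

*Proof.* Orient the edges of $H$ arbitrarily. The tournament consists of disjoint sets $Z_0=\{x\},Z_1,\dots,Z_k,Z_{k+1}=\{y\}$, two alternatives $a_v,b_v$ for each vertex $v$ of $H$, and a set $Y_{uv}$ for each edge $uv$ of $H$.

In case (a), all of these sets are singletons. In case (b), the sets $Y_{uv}$ have size $M$, and so do the sets $Z_j$ with $1\le j\le k$ and either $j=1$ or $j\ge k-4$. The remaining $Z_j$ with $1\le j\le k$ have size $q$. In both cases, we then enlarge $Z_k$ until there are $n$ alternatives. For each $v$, choose $x_v\in Z_{k-4}$. In case (b) with $k\ge5$, choose them pairwise distinct.

We prescribe the following edges:

- $Z_j\succ Z_{j+1}$ for $0\le j\le k$;
- $x_v\succ a_v\succ b_v\succ y$ for each $v$;
- $Z_{k-3}\succ a_v$ and $Z_{k-1}\succ b_v\succ Z_k$ for each $v$;
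- $a_u\succ Y_{uv}\succ b_v$ for each edge $uv$.

Assign rank $j$ to $Z_j$, and ranks $k-\frac52$, $k-\frac32$, $k-\frac12$ to the $a_v$, the $Y_{uv}$, and the $b_v$, respectively. All other edges point from higher to lower rank, with ties broken arbitrarily. In case (a), the edges in the second item have weight $1$, and all others have weight $M$.

*Upper bound.* Let $U$ be a minimum vertex cover. Give $Z_j$ the label $j$. Give $(a_v,b_v)$ the labels $(k-2,k-1)$ if $v\in U$, and $(k-3,k)$ otherwise. Give $Y_{uv}$ the label $\ell(a_u)+1$.

Every label is the rank rounded up or down, so no unprescribed edge is a jump. No edge from $Y_{uv}$ to $b_v$ is a jump, because $u$ or $v$ lies in $U$. The jumps are thus $(x_v,a_v)$ and $(b_v,y)$ for $v\in U$, and $(a_v,b_v)$ for $v\notin U$. Hence $\mu(y)\le N+\tau$.

*Lower bound.* Let $w(C)\le2N<M$. We claim that the following hold in $T-C$:

1. For each $j\le k$, some member of $Z_j$ is within distance $j$ of $x$.
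2. Every alternative other than $y$ is within distance $k$ of $x$, and every $a_v$ is within distance $k-2$.
3. We have $\operatorname{dist}(b_v,y)\le2$ for each $v$, and $\operatorname{dist}(a_u,b_v)\le2$ for each edge $uv$.

In case (a), these hold via edges of weight $M$. In case (b), there are $M$ edge-disjoint paths from $x$ through $Z_1,\dots,Z_k$ in order. They visit each member of a set of size $q$ exactly $q$ times, and each member of a larger set at most once. This gives the first statement. Every alternative other than $x$ and $y$ is dominated by all of $Z_{k-3}$, all of $Z_{k-2}$, or all of $Z_{k-1}$, and each $a_v$ is dominated by all of $Z_{k-3}$. Truncating the paths at the relevant set and appending one edge gives the second statement. The third holds because there are $M$ edge-disjoint paths of length two through $Z_k$ and $Y_{uv}$, respectively.

Taking $C=\emptyset$ and using a path through $x_v,a_v,b_v,y$ shows that $x$ is a $k$-king.

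Now let $C$ be a $k$-bounded cut of weight at most $2N$. By the second statement, it is an $x$-$y$-cut. The *entry edges* of $v$ are $(x_v,a_v)$ and, in case (b) with $k\ge5$, the edges from $Z_{k-5}$ to $x_v$. If $C$ contains no entry edge of $v$, then $\operatorname{dist}_{T-C}(x,a_v)\le k-3$. Say that $v$ *owns* its entry edges, $(a_v,b_v)$, and $(b_v,y)$. No edge has two owners.

If $(a_v,b_v)\notin C$, then in $T-C$ we have
$$k+1\le\operatorname{dist}(x,a_v)+1+\operatorname{dist}(b_v,y)\le(k-2)+1+2.$$
Equality forces $C$ to contain both an entry edge of $v$ and $(b_v,y)$. Let $U$ be the set of vertices that own at least two edges of $C$. Each $v\notin U$ owns exactly one, namely $(a_v,b_v)$.

An edge $uv$ with $u,v\notin U$ would give $\operatorname{dist}_{T-C}(x,y)\le(k-3)+2+1=k$. So $U$ is a vertex cover, and $w(C)\ge N+|U|\ge N+\tau$. ∎

## 4 Computing the MoV for Non-Winners

For non-winners, a long shortest path plays the role of the flow path in Theorem 2.

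**Theorem 7.** *The MoV of a non-$k$-king in the weighted setting can be computed in time $2^{O(n-k)}n^{O(1)}$.*

*Proof.* Let $d=n-k$. Put $c(u,v)=0$ if $u\succ v$, and $c(u,v)=w(v,u)$ otherwise. Let $c(S,v)=\min_{u\in S}c(u,v)$. A chain $S_0\subseteq\dots\subseteq S_r$ has *length* $r$ and *cost*
$$\sum_{i=1}^r\ \sum_{v\in S_i\setminus S_{i-1}}c(S_{i-1},v).$$

The absolute value of the MoV is the minimum cost of a chain from $\{x\}$ to $V$ of length at most $k$. Indeed, choosing a cheapest parent for each alternative turns such a chain into an arborescence of depth at most $k$, which we realize by reversing edges. Conversely, if $x$ is a $k$-king in $T^R$, then the balls around $x$ in $T^R$ form such a chain of cost at most $w(R)$.

Let $\operatorname{arb}(S)$ be the minimum cost of a chain from $S$ to $V$ of any length. This is the cost of a minimum arborescence after contracting $S$, so it is computable in polynomial time (Edmonds 1967). It is attained by a chain of length $n-|S|$.

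Compute a minimum-weight set $R_0$ such that $x$ reaches all alternatives in $T^{R_0}$. If $x$ is a $k$-king there, we are done. Otherwise, $T^{R_0}$ contains a shortest path $P=(p_0,\dots,p_{k+1})$ starting at $x$. For $j\ge i+2$, the edge between $p_i$ and $p_j$ points to $p_i$ and lies on no shortest path from $x$. By minimality of $R_0$, it was not reversed. Thus
$$p_j\succ p_i\ \text{ in }T\qquad\text{whenever }j\ge i+2.\tag{3}$$
Exactly $d-2$ alternatives lie outside $P$.

Call a set *$i$-regular* if it contains every $p_j$ with $j<i-d$ and no $p_j$ with $j>i+d$. There are at most $2^{3d}$ such sets for each $i$. By dynamic programming, we find, for each $i\le k$ and each $i$-regular set $S$, a cheapest chain from $\{x\}$ to $S$ of length $i$ whose $h$-th set is $h$-regular for all $h$. We consider two kinds of candidates:

1. A computed chain that ends in $V$.
2. A computed chain of length $i-1$ ending in some $S$, extended as follows for some $j>i+d$. First add $p_j$. Then add $p_0,\dots,p_{j-2}$, which is free by (3), to obtain a set $S'$. Finish with a chain of cost $\operatorname{arb}(S')$ and length $n-|S'|$.

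Since $|S'|\ge j$, a candidate of the second kind has length at most $i+1+n-j\le k$. So all candidates are feasible, and it remains to show that one is optimal.

Take an optimal chain. Going through it from the start, add to each $S_i$ all members of $S_{i-1}$ and all alternatives dominated by one of them. Then remove repeated sets. This increases neither cost nor length, and now $|S_i|\ge i+1$ for all $i$.

For $i\ge1$, the set $S_{i-1}$ has at least $i-d+2$ members on $P$, so it contains some $p_j$ with $j\ge i-d+1$. By (3), $S_i$ contains every $p_h$ with $h<i-d$. If all $S_i$ are $i$-regular, a candidate of the first kind is optimal.

Otherwise, let $i$ be the first index at which regularity fails. Then $S_i\setminus S_{i-1}$ contains some $p_j$ with $j>i+d$. Define $S'$ from $S=S_{i-1}$ and $j$ as above. The optimal chain pays $c(S,p_j)$ for $p_j$. It pays at least $\operatorname{arb}(S')$ for the alternatives outside $S'$, since the sets $S'\cup S_h$ for $h\ge i-1$ form a chain from $S'$ to $V$. Hence a candidate of the second kind is optimal. ∎

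For the lower bound, the construction of Brill et al. (2020, proofs of Theorems 10 and 11) already suffices. Given $k\ge2$ and a Set Cover instance with $N$ sets and $m\ge1$ elements, it produces a weighted tournament with $k+N+m$ alternatives. The distinguished non-$k$-king has MoV equal to minus the size of a minimum cover. Viewing Vertex Cover as Set Cover and adding empty sets, we can realize every $n\ge k+N+m$.

## 5 Complexity Thresholds

We now let $k=k(n)$ be a function computable in time polynomial in $n$.

**Theorem 8.** *Consider the three problems in Table 1, with $p=n-k$ in the weighted setting and $p=n/k$ in the unweighted setting.*

1. *The weighted problems are polynomial if $p=O(\log n)$. The unweighted problem is polynomial if $p=O(\log^{1/25}n)$.*
2. *Under ETH, the weighted problems are not polynomial if $p=\omega(\log n)$, and the unweighted problem is not polynomial if $p=\omega(\log^{1/2}n)$.*
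3. *All three problems are NP-hard if $p\ge n^\epsilon$ for a constant $\epsilon>0$.*
4. *Under ETH, none of them is NP-hard if $p=n^{o(1)}$, even under Turing reductions.*

*Moreover, if $k$ is part of the input, then ETH rules out time $2^{o(n-k)}n^{O(1)}$ for the weighted problems and time $2^{o((n/k)^2)}n^{O(1)}$ for the unweighted problem.*

*Proof.* Part 1 follows from Theorems 2, 5, and 7. If $p=n^{o(1)}$, these theorems give time $2^{n^{o(1)}}$. NP-hardness would then give such a bound for 3-SAT as well, which proves part 4.

For parts 2 and 3, take a Vertex Cover instance of size $L=N+m$. There is an absolute constant $c$ such that the weighted constructions apply whenever $p\ge cL$. Likewise, the unweighted construction applies whenever $p\ge c\sqrt L$ and $n\ge cL^2$. Search for the least $n$ that meets these conditions with $k=k(n)$.

Under the hypothesis of part 3, this $n$ is polynomial in $L$. Under the hypotheses of part 2, for every $\delta>0$ the value $\lceil2^{\delta L}\rceil$ meets the conditions once $L$ is large. Hence $n=2^{o(L)}$, and a polynomial-time algorithm would contradict ETH.

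For the last statement, choose $k=4L^2$ and the least admissible $n$. Then $n=L^{O(1)}$, with $n-k=O(L)$ in the weighted setting and $n/k=O(\sqrt L)$ in the unweighted setting. ∎

## 6 Discussion

We have shown that, under ETH, the weighted MoV for $k$-kings becomes tractable when $k$ is within $O(\log n)$ of $n$, and no earlier. Without weights, it already becomes tractable at $k=n/\operatorname{polylog}n$.

We have not determined the exponent of the logarithm in the unweighted setting, which lies between $1/25$ and $1/2$. By Lemma 3, improving Theorem 4 to time $2^{O(t)}n^{O(1)}$ would show that $1/2$ is correct. Our approach loses in two places: the total excess in our subproblems is bounded only by $O(t^3)$, and flow-augmentation has a superlinear exponent. It would be interesting to know whether the structure of tournaments allows one to avoid flow-augmentation altogether.

## References

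Baier, G.; Erlebach, T.; Hall, A.; Köhler, E.; Kolman, P.; Pangrác, O.; Schilling, H.; and Skutella, M. 2010. Length-bounded cuts and flows. *ACM Transactions on Algorithms* 7(1).

Bazgan, C.; Fluschnik, T.; Nichterlein, A.; Niedermeier, R.; and Stahlberg, M. 2019. A more fine-grained complexity analysis of finding the most vital edges for undirected shortest paths. *Networks* 73(1).

Brill, M.; Schmidt-Kraepelin, U.; and Suksompong, W. 2020. Refining tournament solutions via margin of victory. In *AAAI*. arXiv:1911.06289.

Brill, M.; Schmidt-Kraepelin, U.; and Suksompong, W. 2021. Margin of victory in tournaments: Structural and experimental results. In *AAAI*. arXiv:2012.02657.

Brill, M.; Schmidt-Kraepelin, U.; and Suksompong, W. 2022. Margin of victory for tournament solutions. *Artificial Intelligence* 302.

Croella, A. L.; Furini, F.; Martin, S.; Schmidt, M.; and Thürauf, J. 2026. An effective MILP formulation for the multiple-pairs shortest-path interdiction problem via strengthened penalties. arXiv:2611.41461.

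Döring, M., and Peters, J. 2023. Margin of victory for weighted tournament solutions. In *AAMAS*. arXiv:2408.06873.

Edmonds, J. 1967. Optimum branchings. *Journal of Research of the National Bureau of Standards* 71B(4).

Golovach, P. A., and Thilikos, D. M. 2011. Paths of bounded length and their cuts: Parameterized complexity and algorithms. *Discrete Optimization* 8.

Impagliazzo, R.; Paturi, R.; and Zane, F. 2001. Which problems have strongly exponential complexity? *Journal of Computer and System Sciences* 63(4).

Kim, E. J.; Kratsch, S.; Pilipczuk, M.; and Wahlström, M. 2022. Flow-augmentation I: Directed graphs. arXiv:2111.03450. Preliminary version in *STOC*.

Kratsch, S.; Li, S.; Marx, D.; Pilipczuk, M.; and Wahlström, M. 2020. Multi-budgeted directed cuts. *Algorithmica* 82.

Manurangsi, P., and Suksompong, W. 2021. Generalized kings and single-elimination winners in random tournaments. arXiv:2105.00193.

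## Appendix: Proof of Theorem 4

### A.1 Labelings of Small Excess

We use the following result for networks whose arcs have capacity $1$ or $\infty$. A *cut* is a set of unit arcs that separates the source from the sink.

**Theorem 9** (Kim et al. 2022, Theorem 1.2). *Given a network $\mathcal N$ and an integer $K$, one can compute in time $2^{O(K^4\log K)}|\mathcal N|^{O(1)}$ a family of sets of new infinite-capacity arcs with the following property. For every inclusion-minimal cut $Z$ with $|Z|\le K$, the family contains a set $A$ such that $Z$ is a cut of minimum cardinality in $\mathcal N+A$.*

Let $G$ be a digraph containing $x$. A *demand* is a function $h:W\to\{0,\dots,k+1\}$ with $W\subseteq V(G)$. An edge set $C$ *serves* $h$ in $G$ if $\operatorname{dist}_{G-C}(x,v)\ge h(v)$ for all $v\in W$.

**Lemma 10.** *Given $G$, $h$, and $K$, there is an algorithm running in time $2^{O(K^4\log K)}(|V(G)|+k)^{O(1)}$ that returns either nothing or a set serving $h$. If some labeling $\ell$ of $G$ satisfies $\ell\ge h$ on $W$ and has total excess at most $K$, then the algorithm returns a set of size at most $|J(\ell)|$.*

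*Proof.* Build a network $\mathcal N$ with a source, a sink, and nodes $(v,j)$ for $v\in V(G)$ and $0\le j\le k+1$. It has infinite-capacity arcs

- from $(v,j)$ to $(v,j+1)$;
- from the source to $(x,0)$ and to every $(v,k+1)$;
- from $(v,h(v)-1)$ to the sink, for each $v\in W$ with $h(v)\ge1$.

For each edge $(u,v)$ of $G$ and $0\le j\le k-1$, it has a unit arc from $(u,j)$ to $(v,j+1)$.

Consider the node sets $X$ that contain the source, omit the sink, and are left by no infinite arc. They correspond to the labelings with $\ell\ge h$ on $W$, by the rule that $(v,j)\in X$ if and only if $\ell(v)\le j$. The unit arc from $(u,j)$ to $(v,j+1)$ leaves $X$ if and only if $\ell(u)\le j\le\ell(v)-2$. Call such a leaving arc *final* if $(v,j+2)\in X$. Then the number of leaving arcs is the total excess, and the number of final arcs is the number of jumps.

Apply Theorem 9. For each $A$ such that the maximum flow value $f$ in $\mathcal N+A$ is at most $K$, fix a maximum flow consisting of paths $P_1,\dots,P_f$. For each $I\subseteq\{1,\dots,f\}$, compute the least set $X_I$ that contains the source, is closed under residual arcs, and is closed under the following rule:

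> If the unit arc from $(u,j)$ to $(v,j+1)$ lies on some $P_i$ with $i\in I$, and both $(u,j)$ and $(v,j+2)$ are in the set, then so is $(v,j+1)$.

If $X_I$ omits the sink, it is the source side of a minimum cut. So exactly one arc of each $P_i$ leaves it, and no other arc does. By the rule, this arc is not final for $i\in I$. The corresponding labeling thus has at most $f-|I|$ jumps, and these serve $h$. We return the smallest set of jumps found.

Now let $\ell$ be as in the statement. The arcs leaving its node set contain a minimal cut $Z$ with $|Z|\le K$. Choose $A$ such that $Z$ is a minimum cut in $\mathcal N+A$, and let $X^*$ be the set of nodes reachable from the source in $(\mathcal N+A)-Z$. The arcs leaving $X^*$ are exactly those of $Z$. Therefore $X^*$ corresponds to a labeling $\ell^*$ with $J(\ell^*)\subseteq J(\ell)$.

Let $I$ index the paths whose arc in $Z$ is not final for $X^*$. Then $X^*$ is closed under residual arcs and under the rule, so $X_I\subseteq X^*$. Hence $X_I$ omits the sink, and it yields at most $f-|I|=|J(\ell^*)|\le|J(\ell)|$ jumps. ∎

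### A.2 Levels

We return to the tournament $T$. If it has an ordinary $x$-$y$-cut of size at most $t$, we output that cut. Otherwise, compute $t+1$ edge-disjoint $x$-$y$-paths of minimum total length, and let $\Phi$ be their edge set. The optimality conditions for minimum-cost flows provide a function $\pi:V\to\mathbb Z$ such that
$$\pi(v)\le\pi(u)+1\ \text{ for }(u,v)\in E\setminus\Phi,\qquad\pi(v)\ge\pi(u)+1\ \text{ for }(u,v)\in\Phi.$$
If $\pi$ skips a value, decreasing all larger values by one preserves these inequalities. We may thus assume that the image of $\pi$ is $\{0,\dots,\theta_{\max}\}$.

We call $\pi(v)$ the *level* of $v$. An edge $(u,v)$ *crosses* $\theta$ if $\pi(u)\le\theta<\pi(v)$. Levels increase along each of the $t+1$ paths, so at most $t+1$ edges of $\Phi$ cross any given level. Set
$$\gamma=3t+6,\qquad\rho=\gamma+4,\qquad\beta=2t(\rho+1)+\rho+2\gamma+1.$$
An edge $(u,v)$ is *long* if $\pi(v)-\pi(u)\ge\beta$. All long edges belong to $\Phi$.

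**Lemma 11.** *If $|C|\le t$ and $\pi(b)\ge\pi(a)+\gamma$, then $\operatorname{dist}_{T-C}(b,a)\le2$.*

*Proof.* At least $3t+3$ alternatives $z$ satisfy $\pi(a)+2\le\pi(z)\le\pi(b)-2$. For each of them, $b\succ z\succ a$ unless $(a,z)\in\Phi$ or $(z,b)\in\Phi$. These exceptional edges cross $\pi(a)$ and $\pi(b)-1$, respectively, so there are at most $2t+2$ of them. Hence there are $t+1$ edge-disjoint paths of length two from $b$ to $a$. ∎

**Lemma 12.** *Let $C$ be a $k$-bounded $x$-$y$-cut with $|C|\le t$. Every jump of $\ell_C$ that is not long has excess at most $\beta+2\gamma+2$.*

*Proof.* Let $\ell=\ell_C$, and let $(a,b)$ be such a jump. One of the $t+1$ paths, say $P$, avoids $C$.

Let $p$ be the last vertex of $P$ with $\pi(p)\le\pi(a)-\gamma$, or $p=x$ if there is none. Let $p'$ be the first vertex of $P$ from $p$ onward with $\pi(p')\ge\pi(b)+\gamma$, or $p'=y$ if there is none. By Lemma 11, together with $\ell(x)=0$ and $\ell(y)=k+1$, we have $\ell(p)\le\ell(a)+2$ and $\ell(b)\le\ell(p')+2$.

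The inner vertices of $P$ between $p$ and $p'$ have distinct levels strictly between $\pi(a)-\gamma$ and $\pi(b)+\gamma$. Therefore $\ell(p')-\ell(p)\le\beta+2\gamma-1$, and so $\ell(b)-\ell(a)\le\beta+2\gamma+3$. ∎

### A.3 Checkpoints

Let $V_\theta=\{v:\pi(v)\le\theta\}$, and let $T_\theta=(V_\theta,E_\theta)$ be the subtournament induced by it. For the analysis, fix a $k$-bounded $x$-$y$-cut $C$ with $|C|\le t$, and let $\ell=\ell_C$. A level $\theta$ is a *checkpoint* if

- (C1) no edge of $C$ has an endpoint with level in $[\theta-\rho,\theta]$, and
- (C2) some edge $(u,v)\in\Phi\setminus C$ has $\pi(u)\le\theta-\rho-\gamma$ and $\pi(v)\ge\theta+\gamma+1$.

Every long edge $(u,v)\notin C$ has a checkpoint strictly between $\pi(u)$ and $\pi(v)$. Indeed, it witnesses (C2) for at least $\beta-\rho-2\gamma>2t(\rho+1)$ levels, and (C1) fails for at most $2t(\rho+1)$ levels.

Let $\theta$ be a checkpoint with witness $(u,v)$, and let $c=\ell(u)$. Note that $x\in V_\theta$ and $y\notin V_\theta$. Since $\ell(v)\le c+1$, Lemma 11 gives
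$$\ell(a)\le c+3\ \text{ if }\pi(a)\le\theta+1,\qquad\ell(a)\ge c-2\ \text{ if }\pi(a)\ge\theta-\rho.\tag{4}$$

Let $W_\theta$ consist of those alternatives in $V_\theta$ that are tails of edges in $\Phi\setminus C$ whose head has level at least $\theta-\rho$. Then $u\in W_\theta$. By (4), all labels on $W_\theta$ lie in $[c-3,c+3]$. Let $h_\theta$ be the restriction of $\ell$ to $W_\theta$.

The next lemma shows that this demand captures everything that matters about $C\cap E_\theta$.

**Lemma 13.** *Let $\theta$ be a checkpoint. Suppose that $C'\subseteq E_\theta$ serves $h_\theta$ in $T_\theta$ and that $|C'|\le|C\cap E_\theta|$. Let $\widehat C=C'\cup(C\setminus E_\theta)$ and $U=W_\theta\cup(V\setminus V_\theta)$. Then $\operatorname{dist}_{T-\widehat C}(x,b)\ge\ell(b)$ for all $b\in U$.*

*Proof.* Suppose not. Among all paths in $T-\widehat C$ from $x$ to some $b\in U$ that have length less than $\ell(b)$, let $Q$ be a shortest one. Let $p$ be the last vertex of $Q$ before $b$ that lies in $U\cup\{x\}$.

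By minimality, $|Q[x,p]|\ge\ell(p)$. So $Q[p,b]$ contains a jump of $\ell$, which is an edge of $C$. Let $(a,a')$ be the last edge of $C$ on $Q$. As it is not in $\widehat C$, it lies in $E_\theta$. By (C1), $\pi(a')<\theta-\rho$.

*Case 1: $\pi(b)\le\theta-\gamma$.* Then $b\in W_\theta$. Since $C'$ serves $h_\theta$ in $T_\theta$, the path $Q$ visits some $p'\notin V_\theta$. This vertex comes no later than $p$ and differs from $a$, so it lies at least two edges before $b$. By minimality of $Q$ and by Lemma 11 applied to $C$, we get $|Q|\ge\ell(p')+2\ge\ell(b)$, a contradiction.

*Case 2: $\pi(b)>\theta-\gamma$.* Let $z$ be the last vertex of $Q[a',b]$ with level at most $\theta-\rho$. Every edge of $Q[z,b]$ lies outside $C$, has its tail in $V_\theta\setminus W_\theta$, and has its head above level $\theta-\rho$. By the definition of $W_\theta$, none of these edges lies in $\Phi$. Each of them therefore raises the level by at most one. It follows that
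$$\pi(z)=\theta-\rho,\qquad\pi(b)\le\theta+1,\qquad|Q[z,b]|\ge\rho-\gamma+1=5.$$

By (4), $|Q|<\ell(b)\le c+3$. Since $|\widehat C|\le t$, Lemma 11 shows that $z$ reaches $u$ within two steps in $T-\widehat C$. Hence
$$\operatorname{dist}_{T-\widehat C}(x,u)\le|Q|-3<c=\ell(u).$$
As $u\in U$, this contradicts the minimality of $Q$. ∎

### A.4 The Algorithm

For a level $\theta$, let $W^*_\theta$ consist of those alternatives in $V_\theta$ that are tails of edges in $\Phi$ whose head has level at least $\theta-\rho$. Each such edge crosses one of the levels $\theta-\rho-1,\dots,\theta$. Thus $|W^*_\theta|\le(t+1)(\rho+2)$.

A *state* is a pair $(\theta,h)$, where $\pi(x)\le\theta<\theta_{\max}$ and $h$ is a demand on a subset of $W^*_\theta$ whose values differ by at most $6$. We add an *initial state* with level $-1$ and empty demand. We also add a *final state* with level $\theta_{\max}$ and the single demand $h(y)=k+1$. There are $2^{O(t^2)}n^{O(1)}$ states, and $(\theta,h_\theta)$ is a state for every checkpoint $\theta$.

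For each state $(\theta,h)$, the algorithm tries to store a subset of $E_\theta$ that serves $h$ in $T_\theta$. It stores $\emptyset$ for the initial state and processes the other states by increasing level.

To process $(\theta',h')$, consider every state $(\theta,h)$ with $\theta<\theta'$ that has a stored set $C'$, and every set $\Lambda$ of edges in $\Phi$ that cross $\theta$. Form
$$B=C'\ \cup\ (\Lambda\cap E_{\theta'})\ \cup\ \{\text{long edges with both endpoints in }V_{\theta'}\setminus V_\theta\}.$$
Apply Lemma 10 to $T_{\theta'}-B$ and $h'$, with $K=t(\beta+2\gamma+2)$. If it returns a set $C''$, then $B\cup C''$ serves $h'$ in $T_{\theta'}$. Store the smallest set obtained in this way.

A set stored for the final state is a $k$-bounded $x$-$y$-cut, and we output it if its size is at most $t$. There are at most $2^{t+1}$ choices of $\Lambda$, and $K=O(t^3)$. The running time is therefore $2^{O(t^{12}\log t)}n^{O(1)}$.

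It remains to show that the algorithm succeeds whenever the cut $C$ exists. List the initial state, the states $(\theta,h_\theta)$ of the checkpoints in increasing order, and the final state.

**Claim.** *Each state $(\theta,h)$ on this list receives a set of size at most $|C\cap E_\theta|$.*

*Proof of Claim.* We use induction along the list, and the initial state is trivial. Let $(\theta,h)$ and $(\theta',h')$ be consecutive, let $C'$ be the set stored for the former, and put $\widehat C=C'\cup(C\setminus E_\theta)$. By induction,
$$|\widehat C|\le t\qquad\text{and}\qquad|\widehat C\cap E_{\theta'}|\le|C\cap E_{\theta'}|.$$

We first check that $\widehat C$ is a $k$-bounded $x$-$y$-cut and that $\ell_{\widehat C}\ge h'$ on the domain of $h'$. If $\theta=-1$, this holds because $\widehat C=C$. Otherwise it follows from Lemma 13, since $y\notin V_\theta$ and since $W_{\theta'}\cap V_\theta\subseteq W_\theta$ whenever $\theta'$ is a checkpoint.

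Now let $\Lambda$ be the set of edges in $C\cap\Phi$ that cross $\theta$. There is no checkpoint strictly between $\theta$ and $\theta'$, so every long edge with both endpoints in $V_{\theta'}\setminus V_\theta$ belongs to $C$. Thus $B\subseteq\widehat C\cap E_{\theta'}$. Conversely, every long edge in $\widehat C\cap E_{\theta'}$ lies in $E_\theta$, crosses $\theta$, or has both endpoints above level $\theta$. In each case it belongs to $B$.

Restrict $\ell_{\widehat C}$ to $V_{\theta'}$. Its jumps in $T_{\theta'}-B$ lie in $(\widehat C\cap E_{\theta'})\setminus B$, so none of them is long. By Lemma 12, their total excess is at most $K$. Lemma 10 therefore returns a set $C''$ with
$$|B\cup C''|\le|\widehat C\cap E_{\theta'}|\le|C\cap E_{\theta'}|.\qquad∎$$

For the final state, the claim yields a $k$-bounded $x$-$y$-cut of size at most $|C|\le t$. This completes the proof of Theorem 4. ∎
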